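\documentclass{article}
\usepackage{booktabs}
\usepackage{amsthm}
\usepackage{fullpage}
\usepackage{amsfonts}
\usepackage{enumitem}
\usepackage{mathtools}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}
\usepackage[labelfont=bf]{caption}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\In}{\mathrm{In}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Cardinal-Utility Matching Markets:\\
The Hardness of Approximate Envy-Freeness\\ with Pareto-Optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    \cite{TV24} proved that finding an envy-free and Pareto-optimal lottery in a one-sided
    cardinal-utility matching market is PPAD-complete, while Nash bargaining gives a Pareto-optimal
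    lottery with envy at most a factor of $2 + \epsilon$ in polynomial time. They asked whether a
    factor below 2 is possible.

    We show that the problem remains PPAD-complete when envy is allowed up to any constant factor
    below $\sqrt{2}$. If agents with identical preferences must receive equal utility, hardness
    extends to every constant below the golden ratio. If the envy bound must moreover be certified
    by supporting prices, as it is for Nash bargaining, hardness extends to every constant below 2,
    and this is tight.

    We also give a polynomial time algorithm with envy factor $2 - \Omega(1 / \sqrt{n})$ for $n$
    agents. The best constant for the unrestricted problem lies between $\sqrt{2}$ and 2 and
    remains open.
\end{abstract}

\section{Introduction}

Dormitory rooms, school seats, and courses are usually assigned without payments. In the basic model
of such a \emph{one-sided matching market}, $n$ agents report cardinal utilities for $n$ goods, and
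a mechanism picks a lottery over perfect matchings. We would like this lottery to be Pareto-optimal
(PO) and envy-free (EF) in expectation.

The pseudomarket of \cite{HZ79} (HZ) has both properties, but its equilibria are PPAD-hard to
approximate (\cite{CCPY22}). \cite{TV24} showed that no other mechanism avoids this difficulty:
computing any EF+PO lottery is PPAD-hard. They remarked that their proof tolerates inverse
polynomial errors. On the positive side, they showed that under Nash bargaining no agent values
another agent's bundle at more than twice their own.

Call a lottery $\rho$-EF if this ratio is at most $\rho$. The results above leave the complexity of
$\rho$-EF+PO open for every constant $1 < \rho < 2$. In particular, they do not rule out a
polynomial time approximation scheme. The recent constant-error hardness results for HZ do not
settle this, because they concern allocations that come with equilibrium prices. Indeed,
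\cite{BLXZ26} raise constant-error hardness for conditions on the allocation alone as an open
direction. This paper asks how much envy an efficient algorithm must tolerate.

\subsection{Our Contributions}

\subsubsection*{Lower Bounds}

Our main result extends the hardness of EF+PO to an explicit constant factor.

\begin{theorem*}[Section~\ref{sec:hardness}]
    For every constant $1 \leq \rho < \sqrt{2}$, finding a $\rho$-EF and Pareto-optimal allocation
    in a one-sided cardinal-utility matching market is PPAD-complete.
\end{theorem*}

Both HZ and Nash bargaining have two further properties. They are \emph{symmetric}: agents with the
same utility vector get the same utility. And their fairness is \emph{certified by prices}: the
prices that prove Pareto-optimality also show that no agent could gain more than a factor of $\rho$
with the budget of the richest agent. We call an allocation with such prices a \emph{$\rho$-HZ pair}.
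Either property strengthens the lower bound, and together they make it tight. Let
$\varphi = (1 + \sqrt{5}) / 2$.

\begin{theorem*}[Section~\ref{sec:hardness}]
    Each of the following four problems is PPAD-hard for every constant $\rho \geq 1$ below the
    corresponding entry.
    \begin{center}
        \upshape
        \begin{tabular}{lcc}
            \toprule
            & any allocation & symmetric allocation \\
            \midrule
            $\rho$-EF+PO & $\sqrt{2}$ & $\varphi$ \\
            $\rho$-HZ pair & $\varphi$ & $2$ \\
            \bottomrule
        \end{tabular}
    \end{center}
\end{theorem*}

The reduction of \cite{TV24} forces all agents to have almost equal budgets. With a constant factor
of envy this is no longer possible, so we reduce directly from the \textsc{Pure-Circuit} problem of
\cite{DFHM22}. Our gadgets use the supplies of goods to fix the average utility of a large group of
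agents. Envy then separates two ranges of prices by a small factor, and a chain of further groups
amplifies this gap using the exact price equations that Pareto-optimality provides.

\subsubsection*{Upper Bounds}

A linear programming version of Nash bargaining solves all four problems for every constant
$\rho > 2$. Hence 2 is the exact threshold for symmetric $\rho$-HZ pairs. Running the linear program
twice brings the envy strictly below 2, although not by a constant.

\begin{theorem*}[Section~\ref{sec:nash}]
    A symmetric, Pareto-optimal, and $(2 - \Omega(1 / \sqrt{n}))$-EF allocation can be found in
    polynomial time.
\end{theorem*}

We do not determine the threshold for unrestricted $\rho$-EF+PO: the constants in $[\sqrt{2}, 2)$
remain open. Our lower bounds also require Pareto-optimality to hold exactly.

\subsection{Related Work}

The closest work is that of \cite{TV24}, from which we take the first step of the analysis, namely
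recovering prices from a Pareto-optimal allocation. Membership of EF+PO in PPAD is due to
\cite{CHR23}.

For HZ equilibria, \cite{VY21} proved membership in FIXP and, for approximate equilibria, in PPAD.
\cite{CCPY22} proved PPAD-hardness for inverse polynomial error, and \cite{PSTV26} did so with three
utility values. \cite{BLXZ26} obtained hardness for some constant additive error from the
PCP-for-PPAD conjecture, a proof of which was announced by \cite{OAI26}. This yields hardness of
$\rho$-HZ pairs for an unspecified $\rho > 1$, but not of $\rho$-EF+PO. We do not use PCP for PPAD.
\cite{LTY26} proved that exact equilibria are FIXP-complete and gave an algorithm with additive
error about $0.076$, under a definition that does not require Pareto-optimality.

Nash bargaining for matching markets was proposed by \cite{HV21}, with algorithms by \cite{PTV21}.
Its envy can reach 2 (\cite{AB20}). \cite{GTV24} proved that, at its dual prices, each agent gets at
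least half of their best affordable utility. Our $\rho$-HZ pairs are their demand-approximate
equilibria with the added condition that the prices support the allocation. \cite{GTV25} study the
opposite trade-off, in which Pareto-optimality is relaxed.

Two devices in our reduction come from the work of \cite{DFHM24} on Fisher markets. We measure
prices against a plentiful reference good, and we include one copy of the circuit for each guess of
an unknown price level.

\section{One-Sided Matching Markets}

A market consists of a set $A$ of agents, a set $G$ of goods with $|A| = |G| = n$, and rational
utilities $u_{ij} \geq 0$. An \emph{allocation} is a doubly stochastic matrix $x$, which describes a
lottery over matchings. Agent $i$ has bundle $x_i$ and utility $U_i = u_i \cdot x_i$. We say that $i$
\emph{holds} $j$ if $x_{ij} > 0$. An allocation is \emph{Pareto-optimal} if no other allocation is at
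least as good for all agents and better for one.

\begin{definition}
    An allocation is \emph{$\rho$-EF} if $u_i \cdot x_k \leq \rho U_i$ for all agents $i, k$. It is
    \emph{$\gamma$-symmetric} if $U_k \leq \gamma U_i$ whenever $u_i = u_k$, and \emph{symmetric} if
    this holds with $\gamma = 1$.
\end{definition}

Every $\rho$-EF allocation is $\rho$-symmetric.

\subsection{Supporting Prices}

\begin{definition}
    Prices $p \in \bbR^G$ \emph{support} $x$ if there are $\alpha_i > 0$ and $q_i \in \bbR$ such
    that
    \begin{equation}\label{eq:support}
        \alpha_i u_{ij} \leq p_j + q_i \quad \text{for all } i, j,
        \qquad \text{with equality whenever } x_{ij} > 0.
    \end{equation}
\end{definition}

An allocation is Pareto-optimal if and only if it maximizes $\sum_i \alpha_i U_i$ for some positive
$\alpha$ (see \cite{TV24}). By LP duality, this holds if and only if it has supporting prices. For
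rational $x$, such prices can be found in polynomial time by solving \eqref{eq:support} with
$\alpha_i \geq 1$. Shifting all prices or scaling them by a positive number preserves support, so
\emph{we always assume that $\min_j p_j = 0$}.

\begin{definition}
    $(x, p)$ is a \emph{$\rho$-HZ pair} if $p$ supports $x$ and $u_i \cdot y \leq \rho U_i$ for every
    agent $i$ and every probability vector $y$ on $G$ with $p \cdot y \leq \max_k p \cdot x_k$.
\end{definition}

The allocation of a $\rho$-HZ pair is $\rho$-EF and Pareto-optimal. Every HZ equilibrium (in which
agents buy cheapest optimal bundles) is a symmetric 1-HZ pair, so all of our problems have
solutions.

A good is \emph{junk} for agent $i$ if $u_{ij} = 0$. We will use the following facts throughout.

\begin{lemma}\label{lem:basic}
    Let $p$ support $x$.
    \begin{enumerate}[label=(\roman*)]
        \item Every $q_i$ is non-negative. If $i$ holds junk, then $q_i = 0$ and that good has price
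            0. So goods with positive price are held only by agents who value them.
        \item If $i$ holds $j$ and $0 < u_{ij} \leq u_{ij'}$, then
            $p_j / u_{ij} \leq p_{j'} / u_{ij'}$.
        \item If $i$ holds junk, then $\alpha_i \leq p_j / u_{ij}$ for all $j$ with $u_{ij} > 0$,
            with equality if $i$ holds $j$.
        \item Identical copies of a good have the same price.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Applying \eqref{eq:support} to a good of price 0 gives $q_i \geq 0$. If $i$ holds the junk good
    $j$, then $p_j + q_i = 0$. This proves (i), and (iii) follows. For (ii), observe that
    $p_j / u_{ij} = \alpha_i - q_i / u_{ij} \leq \alpha_i - q_i / u_{ij'} \leq p_{j'} / u_{ij'}$.
    For (iv), each copy is held by some agent, and \eqref{eq:support} for that agent shows that no
    other copy is cheaper.
\end{proof}

\subsection{PPAD-Hardness of Computing $\rho$-EF+PO}\label{sec:hardness}

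All of our lower bounds come from the following theorem.

\begin{theorem}\label{thm:main}
    Fix rational constants $1 \leq \gamma \leq \rho < 2$.
    \begin{enumerate}[label=(\alph*)]
        \item If $\gamma (\rho^2 - 1) < \rho$, then finding a $\gamma$-symmetric, $\rho$-EF, and
            Pareto-optimal allocation is PPAD-hard.
        \item If $\gamma (\rho - 1) < 1$, then finding a $\rho$-HZ pair whose allocation is
            $\gamma$-symmetric is PPAD-hard.
    \end{enumerate}
\end{theorem}

For $\gamma = \rho$ the symmetry requirement is vacuous, and the two conditions read
$\rho < \sqrt{2}$ and $\rho < \varphi$. For $\gamma = 1$ they read $\rho < \varphi$ and $\rho < 2$.
This gives the table in the introduction. The problems in (a) lie in PPAD, since any EF+PO
allocation solves them and finding one is in PPAD (\cite{CHR23}).

We reduce from the following problem.

\begin{definition}
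    An instance of \textsc{Pure-Circuit} is a set of nodes and a set of gates such that each node is
    the output of exactly one gate. A solution gives each node a value in $\{0, 1, \bot\}$ subject to
    these rules.
    \begin{itemize}
        \item A NOR gate has inputs $u, v$ and output $w$. If both inputs are 0, then $w$ is 1. If
            some input is 1, then $w$ is 0.
        \item A PURIFY gate has input $u$ and outputs $v, w$. At least one output is in $\{0, 1\}$.
            If $u$ is in $\{0, 1\}$, then both outputs equal $u$.
    \end{itemize}
\end{definition}

\begin{theorem}[\cite{DFHM22}]\label{thm:pure}
    \textsc{Pure-Circuit} is PPAD-complete.
\end{theorem}

\subsubsection*{Overview of the Reduction}

The main gadget is a \emph{switch} $v$. It has a large group of identical \emph{core} agents, who
have utility 1 for a \emph{base} good $a_v$ and a large utility $V$ for a scarce \emph{premium} good
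$g_v$. The supplies fix the average core utility at about $\mu$, a constant slightly above $\gamma$.
The output of the switch is its \emph{level} $\pi_v$, the price of $g_v$ divided by $V$.

A switch is \emph{pushed} when a few outside agents make its base good scarce. Then some core agent
must hold junk. Since $\mu > \gamma$, that agent must also hold the premium good, which drives the
price of the base good up to $\pi_v$. A switch is \emph{released} when the outside agents lose
interest, and then its base good is almost free.

Now let $v$ be pushed and $u$ released, and suppose that $\pi_u$ is not noticeably above $\pi_v$. A
\emph{messenger} agent, who values the goods of both switches, must get utility about $\mu / \rho$ in
order not to envy the core of $v$. The messenger buys this utility in the form of $g_u$ and fills up
the bundle with the cheap good $a_u$. The core of $u$ values the result at about $1 + \mu / \rho$.
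If $1 + \mu / \rho > \rho \mu$, this is too much envy. For $\mu \approx \rho$, the inequality says
that $\rho < \sqrt{2}$.

The proof has five steps.

\begin{enumerate}[label=\textbf{Step \arabic*:},left=2em]
    \item We construct the market.
    \item We fix the scale of the prices and show that all levels lie in a constant range.
    \item We show that a chain of agents turns a small change in the input levels of a switch into a
        large change in price.
    \item We prove that every released switch has a higher level than every pushed switch.
    \item We read off a solution from a copy of the circuit whose thresholds lie in this gap.
\end{enumerate}

\subsubsection*{Step 1: Construction of the Market}

Let $\tau = \rho$ in case (a) and $\tau = 1$ in case (b). In both cases the hypothesis says that
$1 + \gamma / \tau > \rho \gamma$. So we can fix $\eta$, with $1 / \eta$ an integer of size at least
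100, such that $\mu \coloneqq \gamma + 2 \eta$ satisfies $\mu < 2$ and
\begin{equation}\label{eq:margin}
    1 + \mu / \tau - 11 \eta > \rho (\mu + \eta).
\end{equation}
Define the constants
\[
    \lambda = 1 + \eta, \quad \kappa = 1 - 4 \eta, \quad h = \frac{10}{\eta}, \quad
    H = \frac{3000}{\eta^2}, \quad \sigma = \frac{1}{8 H}, \quad \Lambda = \frac{16}{16 - \sigma}.
\]
Note that $\kappa \lambda^3 < 1$ and $8 h / H < \eta / 25$. Let $K$ be the least integer with
$8 \eta \Lambda^K \geq H$. Let $\theta_c = \lambda^c / 50$, and let $C$ be the least integer with
$\theta_C \geq h$.

For each $c \in \{0, \ldots, C\}$ we make a copy of the circuit. It has a switch for each node and
two further switches $v', w'$ for each PURIFY gate. Each switch $v$ has a set $\In(v)$ of input
switches in the same copy:
\begin{itemize}
    \item for a NOR gate with inputs $u, v$ and output $w$, let $\In(w) = \{u, v\}$;
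    \item for a PURIFY gate with input $u$ and outputs $v, w$, let $\In(v') = \In(w') = \{u\}$,
        $\In(v) = \{v'\}$, and $\In(w) = \{w'\}$.
\end{itemize}
Each switch $v$ also has a \emph{threshold} $t_v$. In copy $c$, the switches of the form $w'$ have
threshold $\theta_{c + 1}$ and all others have threshold $\theta_c$. Let $m$ be the total number of
switches.

Besides $a_v$ and $g_v$, switch $v$ has \emph{wire} goods $y_{v, 0}, \ldots, y_{v, 2K}$. There are
also two global goods $\Gamma$ and $z$. Each good comes in many identical copies, and we write $p(j)$
for their common price and $u_i(j)$ for their utility to agent $i$. The agents are listed in
Table~\ref{tab:agents}.

\begin{table}[htb]
    \centering
    \renewcommand{\arraystretch}{1.2}
    \begin{tabular}{lll}
        \toprule
        Agents & Number & Positive utilities \\
        \midrule
        core of $v$ & $N$ & $a_v \colon 1, \quad g_v \colon V$ \\
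        messenger $(u, v)$, for all $u \neq v$ & $1$ &
            $a_u \colon \eta, \quad g_u \colon V, \quad a_v \colon \kappa, \quad
            g_v \colon \kappa V$ \\
        lower gauge of $v$ & $1$ & $g_v \colon V, \quad \Gamma \colon 25 H$ \\
        upper gauge of $v$ & $1$ & $g_v \colon V, \quad \Gamma \colon H / h$ \\
        \midrule
        stage $0$ of $v$ & $n_0$ &
            $\Gamma \colon 1, \quad g_w \colon V t_v / 8 \text{ for } w \in \In(v), \quad
            y_{v, 0} \colon 1$ \\
        stage $r = 1, 3, \ldots, 2K - 1$ of $v$ & $n_r$ &
            $\Gamma \colon 1, \quad y_{v, r - 1} \colon 1, \quad y_{v, r} \colon 2 - \sigma, \quad
            z \colon \sigma$ \\
        stage $r = 2, 4, \ldots, 2K$ of $v$ & $n_r$ &
            $\Gamma \colon 1, \quad y_{v, r - 1} \colon (16 - \sigma) / 8, \quad
            y_{v, r} \colon 1$ \\
        pushers of $v$ & $n_{2K + 1}$ &
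            $\Gamma \colon 1, \quad y_{v, 2K} \colon 1, \quad a_v \colon h / H$ \\
        \midrule
        reference agents & $R$ &
            $\Gamma \colon H, \quad z \colon \sigma, \quad \text{every wire} \colon 8$ \\
        \bottomrule
    \end{tabular}
    \caption{The agents of the market. All other utilities are 0. There is a messenger for every
    ordered pair of distinct switches, including pairs from different copies.\label{tab:agents}}
\end{table}

The numbers of agents and the supplies are chosen in the following order.
\begin{enumerate}
    \item Let $n_{2K + 1} = 4 h (2m + 3)$ and $n_r = 17 H (n_{r + 1} + 1)$ for $r = 2K, \ldots, 0$.
        The supply of $y_{v, r}$ is $n_{r + 1} + 1$.
    \item Let $M$ be the total number of messengers, gauges, stage agents, and pushers. The supply of
        $z$ is $M + 1$. Let $V = M / \eta$.
    \item Let $N$ be the least integer of size at least $2 V / \eta$ for which
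        $S \coloneqq (\mu - 1) N / (V - 1)$ is an integer. The supply of $g_v$ is $S$ and the supply
        of $a_v$ is $N - S + 2m + 2$. Note that
        \begin{equation}\label{eq:average}
            (N - S) + V S = \mu N.
        \end{equation}
    \item Let $M'$ be $M + m N$ plus the total supply of $z$ and the wires. Let $R = 100 H M'$. The
        supply of $\Gamma$ is $R / H = 100 M'$.
    \item So far there are at most $103 M' < R$ goods. Add goods that nobody values until there are
        as many goods as agents.
\end{enumerate}
The market has $O(m^3)$ agents, and $m$ is linear in the size of the circuit.

\subsubsection*{Step 2: Fixing the Scale of the Prices}

From now on, let $x$ be a solution to the problem in (a) or (b), and let $p$ be supporting prices. In
case (a) we compute $p$, and in case (b) it is given. In both cases $x$ is $\rho$-EF and
$\gamma$-symmetric.

\begin{lemma}\label{lem:reference}
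    We have $p(\Gamma) > 0$. After scaling the prices so that $p(\Gamma) = H$, the following hold.
    \begin{enumerate}[label=(\roman*)]
        \item Every agent $i$ has $U_i \geq u_i(\Gamma) / (4 H)$.
        \item Every agent holds at most $4 / H$ units of $\Gamma$, and at most $1 / 2$ unit of
            $\Gamma$ and the wires together.
        \item $p(z) = \sigma$. Every wire has price at least 8, with equality if a reference agent
            holds it.
    \end{enumerate}
\end{lemma}

\begin{proof}
    If $p(\Gamma) = 0$, then every reference agent $i$ has $q_i \geq \alpha_i H$ and so holds only
    $\Gamma$. The supply of $\Gamma$ is too small for this.

    There are at most $2 R$ agents, so one of them holds at least $1 / (2 H)$ units of $\Gamma$.
    Since $\rho < 2$, this gives (i).

    All goods together are worth at most $R + 8 M' \leq 2 R$ to a reference agent. So some reference
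    agent has utility at most 2 and therefore values every bundle at no more than 4. This gives (ii).

    By (i), each reference agent has utility at least $1 / 4$. Since $z$ and the wires are worth at
    most $8 M'$ in total, at most $32 M'$ reference agents hold no $\Gamma$. At most $101 M'$ of them
    hold no junk. Hence one of them holds both. By Lemma~\ref{lem:basic}(iii), this agent has
    $\alpha_i = 1$, and so $p(z) \geq \sigma$ and every wire costs at least 8. By
    Lemma~\ref{lem:basic}(ii) with $j' = \Gamma$, these bounds are tight for any good that a
    reference agent holds. Finally, $z$ has positive price and at most $M$ other agents value it, so
    a reference agent holds it.
\end{proof}

We keep this scaling and define $\pi_v \coloneqq p(g_v) / V$.

\begin{lemma}\label{lem:levels}
    The following hold for every switch $v$.
    \begin{enumerate}[label=(\roman*)]
        \item Some core agent of $v$ has utility at most $\mu + \eta$, and every agent holds at most
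            $6 / V$ units of $g_v$.
        \item The core of $v$ holds at least $S - 1$ units of $g_v$.
        \item $1 / 25 \leq \pi_v \leq h$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    By \eqref{eq:average}, the total utility of the core is at most
    $\mu N + 2m + 2 \leq (\mu + \eta) N$. So some core agent has utility at most $\mu + \eta < 3$ and
    values every bundle at no more than 6. This proves (i).

    By (i) and Lemma~\ref{lem:reference}(ii), both gauges hold junk, so Lemma~\ref{lem:basic}(iii)
    applies to them. If $\pi_v < 1 / 25$, the lower gauge holds no $\Gamma$ and has utility at most
    6. But Lemma~\ref{lem:reference}(i) guarantees it $25 / 4$. Hence $\pi_v \geq 1 / 25$.

    In particular, $g_v$ has positive price. Outside the core, at most $M$ agents value it, and they
    hold at most $6 M / V \leq 1$ unit in total. This proves (ii).

    By (ii), some core agent holds an amount of $g_v$ that is worth at least
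    $V (S - 1) / N \geq \mu - 1 - \eta \geq \eta$ to the upper gauge. So this gauge has utility at
    least $\eta / 2$. If $\pi_v > h$, it holds no $g_v$, and by Lemma~\ref{lem:reference}(ii) its
    utility is at most $4 / h < \eta / 2$. Hence $\pi_v \leq h$.
\end{proof}

\subsubsection*{Step 3: Amplifying the Input}

The agents of a stage may have quite different utilities. Nevertheless, they determine the price of
their wire exactly.

\begin{lemma}\label{lem:stage}
    Fix a switch $v$ and a stage $r \leq 2K$ with utility vector $u$, and let $y = y_{v, r}$. Let $J$
    be the set of goods other than $y$ and $z$ that this stage values. Put $\beta = \sigma$ if $r$ is
    odd and $\beta = 0$ otherwise. Then
    \[
        p(y) = \max \{ 8, \; \beta + s (u(y) - \beta) \}, \qquad \text{where} \quad
        s = \min_{j \in J} \frac{p(j) - \beta}{u(j) - \beta}.
    \]
\end{lemma}

\begin{proof}
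    Let $k$ be an agent of the stage who holds a good from $J \cup \{y\}$. We claim that
    $q_k = (\alpha_k - 1) \beta$. By Lemmas~\ref{lem:reference}(ii) and~\ref{lem:levels}(i), these
    goods make up at most $1 / 2 + 12 / V < 1$ of the bundle of $k$. If $r$ is even, $k$ therefore
    holds junk and $q_k = 0$. If $r$ is odd, the goods in $J \cup \{y\}$ have utility at most 2 and
    price at least 8, so $\alpha_k > 1$. Applying \eqref{eq:support} to $z$ gives
    $q_k \geq (\alpha_k - 1) \sigma > 0$. So $k$ holds no junk and must hold $z$, which proves the
    claim.

    For such an agent, \eqref{eq:support} becomes
    \begin{equation}\label{eq:line}
        \alpha_k (u(j) - \beta) \leq p(j) - \beta \quad \text{for all } j \in J \cup \{y\},
        \qquad \text{with equality if $k$ holds $j$.}
    \end{equation}
    In particular $\alpha_k \leq s$, with equality if $k$ holds a good from $J$.

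    Some agent of the stage does hold a good from $J$. Otherwise their total utility would be at most
    $n_r \sigma + 2 (n_{r + 1} + 1) < n_r / (4 H)$, contradicting Lemma~\ref{lem:reference}(i).
    Applying \eqref{eq:line} to this agent gives $p(y) \geq \beta + s (u(y) - \beta)$. We also know
    that $p(y) \geq 8$.

    Conversely, $y$ has positive price and its supply exceeds the size of the next group. So it is
    held by a reference agent or by an agent of stage $r$. In the first case $p(y) = 8$. In the
    second case \eqref{eq:line} gives $p(y) \leq \beta + s (u(y) - \beta)$.
\end{proof}

\begin{definition}
    A switch $v$ is \emph{released} if $\min_{w \in \In(v)} \pi_w \leq t_v$ and \emph{pushed} if
    $\min_{w \in \In(v)} \pi_w \geq \lambda t_v$.
\end{definition}

\begin{corollary}\label{cor:amplify}
    If $v$ is released, then $p(y_{v, 2K}) = 8$. If $v$ is pushed, then $p(y_{v, 2K}) = H$.
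\end{corollary}

\begin{proof}
    Write $P_r = p(y_{v, r})$. For stage 0, Lemma~\ref{lem:stage} gives
    \[
        P_0 = \max \left\{ 8, \; \min \left\{ H, \; \frac{8}{t_v} \min_{w \in \In(v)} \pi_w \right\}
        \right\} \in [8, H].
    \]
    If $r < 2K$ is even and $P_r \in [8, H]$, the lemma gives $P_{r + 1} = 2 P_r - \sigma$ and then
    \[
        P_{r + 2} = \min \left\{ H, \; \frac{8 (2 P_r - \sigma)}{16 - \sigma} \right\}
        = \min \{ H, \; 8 + \Lambda (P_r - 8) \}.
    \]
    Thus $P_{2K} = \min \{ H, \, 8 + \Lambda^K (P_0 - 8) \}$. A released switch has $P_0 = 8$ and a
    pushed switch has $P_0 \geq 8 + 8 \eta$. The claim follows from the choice of $K$.
\end{proof}

\subsubsection*{Step 4: Separating the Levels via Envy}

We first determine the price of the base good in each state. Note that at most $2m$ messengers value
any given base good.

\begin{lemma}\label{lem:released}
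    If $v$ is released, then $p(a_v) < \eta \pi_v$.
\end{lemma}

\begin{proof}
    We may assume that $p(a_v) > 0$, so that $a_v$ is held only by the core, messengers, and pushers.
    By Lemma~\ref{lem:levels}(ii), the core holds at most $N - S + 1$ units, and the messengers hold
    at most $2m$. Hence a pusher holds $a_v$. Lemma~\ref{lem:basic}(ii) with $j' = y_{v, 2K}$ now
    gives $p(a_v) \leq 8 h / H < \eta / 25 \leq \eta \pi_v$.
\end{proof}

\begin{lemma}\label{lem:pushed}
    If $v$ is pushed, then $p(a_v) \geq \pi_v$ and some core agent of $v$ has utility at least
    $\mu - \eta$.
\end{lemma}

\begin{proof}
    We first claim that if $p(a_v) < h$, then some core agent holds junk. Consider a pusher $i$. If
    $i$ holds junk, then $\alpha_i < H$ by Lemma~\ref{lem:basic}(iii). So $i$ holds neither $\Gamma$
    nor $y_{v, 2K}$, both of which cost $H$. Since $U_i \geq 1 / (4 H)$, agent $i$ holds at least
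    $1 / (4 h)$ units of $a_v$. If $i$ holds no junk, then $i$ holds at least $1 / 2$ unit of $a_v$
    by Lemma~\ref{lem:reference}(ii). Together the pushers therefore hold at least $2m + 3$ units.
    This leaves at most $N - 1$ units of $a_v$ and $g_v$ for the $N$ core agents, which proves the
    claim.

    A core agent $k$ who holds junk has $0 < \alpha_k \leq p(a_v)$. So $p(a_v) > 0$ whether or not
    $p(a_v) < h$. Hence the core holds at least $N - S - n_{2K + 1}$ units of $a_v$. By
    Lemma~\ref{lem:levels}(ii) and \eqref{eq:average}, its total utility is at least
    \[
        \mu N - n_{2K + 1} - V \geq \mu N - 2 V \geq (\mu - \eta) N.
    \]
    This proves the second statement.

    If $p(a_v) \geq h$, the first statement follows from Lemma~\ref{lem:levels}(iii). Otherwise, let
    $k$ be a core agent who holds junk. By $\gamma$-symmetry,
    $U_k \geq (\mu - \eta) / \gamma > 1$, so $k$ holds $g_v$. Lemma~\ref{lem:basic}(iii) then gives
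    $\pi_v = \alpha_k \leq p(a_v)$.
\end{proof}

The next lemma is the only place where the two cases of Theorem~\ref{thm:main} differ.

\begin{lemma}\label{lem:gap}
    If $u$ is released and $v$ is pushed, then $\pi_u > \lambda^3 \pi_v$.
\end{lemma}

\begin{proof}
    Suppose that $\pi_u \leq \lambda^3 \pi_v$, so that $\kappa \pi_u < \pi_v$. Let $k$ be a core
    agent of $v$ with $U_k \geq \mu - \eta$. Since $\mu < 2$, we have $\kappa U_k \geq \mu - 9 \eta$.
    We will find a bundle that consists of $\xi$ units of $g_u$ and $1 - \xi$ units of $a_u$, where
    \begin{equation}\label{eq:xi}
        V \xi \geq \mu / \tau - 10 \eta \qquad \text{and} \qquad \xi \leq \eta.
    \end{equation}
    The core of $u$ values such a bundle at $1 - \xi + V \xi \geq 1 + \mu / \tau - 11 \eta$. By
    \eqref{eq:margin} and Lemma~\ref{lem:levels}(i), this is more than $\rho$ times the utility of
    some core agent of $u$. So we reach a contradiction if an agent holds the bundle in case (a), or
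    if it costs at most $p \cdot x_k$ in case (b).

    \emph{Case (a).} Let $i$ be the messenger $(u, v)$. For $i$, the ratio of price to utility is
    $\pi_u$ for $g_u$. By Lemma~\ref{lem:pushed}, it is at least $\pi_v / \kappa > \pi_u$ for both
    $a_v$ and $g_v$. Since $g_u$ is the favorite good of $i$, Lemma~\ref{lem:basic}(ii) shows that
    $i$ holds neither $a_v$ nor $g_v$.

    Let $\xi$ be the amount of $g_u$ that $i$ holds. Since $x$ is $\rho$-EF,
    \[
        \eta + V \xi \geq U_i \geq \frac{u_i \cdot x_k}{\rho} \geq \frac{\kappa U_k}{\rho}
        \geq \frac{\mu}{\rho} - 9 \eta.
    \]
    Together with $\xi \leq 6 / V \leq \eta$, this gives \eqref{eq:xi}. In particular $\xi > 0$. If
    $i$ held junk, Lemma~\ref{lem:basic}(iii) would give $\alpha_i = \pi_u$ and
    $p(a_u) \geq \eta \pi_u$, contradicting Lemma~\ref{lem:released}. So the rest of the bundle of
    $i$ consists of $a_u$.

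    \emph{Case (b).} By Lemma~\ref{lem:pushed},
    $p \cdot x_k \geq \pi_v U_k \geq \kappa \pi_u U_k \geq \pi_u (\mu - 9 \eta)$. Let
    $\xi = (\mu - 10 \eta) / V$, which satisfies \eqref{eq:xi}. By Lemma~\ref{lem:released}, the
    bundle costs at most $\pi_u (\mu - 10 \eta) + \eta \pi_u \leq p \cdot x_k$.
\end{proof}

\subsubsection*{Step 5: Reading Off a Solution}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    We claim that there is a $c \in \{0, \ldots, C\}$ such that every switch $v$ satisfies
    \begin{equation}\label{eq:separate}
        v \text{ pushed} \implies \pi_v \leq \theta_c, \qquad
        v \text{ released} \implies \pi_v \geq \theta_{c + 2}.
    \end{equation}
    If no switch is pushed, take $c = 0$ and note that $\theta_2 \leq 1 / 25$. Otherwise, let
    $\pi^\star$ be the largest level of a pushed switch, and let $c$ be minimal with
    $\theta_c \geq \pi^\star$. Lemma~\ref{lem:levels}(iii) gives $1 \leq c \leq C$. Then
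    $\theta_{c + 2} < \lambda^3 \pi^\star$, and \eqref{eq:separate} follows from Lemma~\ref{lem:gap}.

    Give a switch $v$ of copy $c$ the value 1 if $\pi_v \leq \theta_c$, the value 0 if
    $\pi_v \geq \theta_{c + 2}$, and the value $\bot$ otherwise. All thresholds in this copy are
    $\theta_c$ or $\theta_{c + 1}$. So a switch with an input of value 1 is released, and has value 0
    by \eqref{eq:separate}. A switch whose inputs all have value 0 is pushed, and has value 1. This
    verifies the NOR gates. It also shows that a PURIFY gate copies an input in $\{0, 1\}$ to both
    outputs, since the input is negated twice.

    Now consider a PURIFY gate whose input $u$ has any value. If $\pi_u \geq \theta_{c + 1}$, then
    $v'$ is pushed, so $v'$ has value 1 and $v$ has value 0. Otherwise $w'$ is released, so $w'$ has
    value 0 and $w$ has value 1. Thus copy $c$ yields a solution of the \textsc{Pure-Circuit}
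    instance.

    We can compute the values in all $C + 1$ copies in polynomial time and return an assignment that
    satisfies every gate. The theorem follows from Theorem~\ref{thm:pure}.
\end{proof}

\subsection{Upper Bounds via Nash Bargaining}\label{sec:nash}

To match the lower bound for $\rho$-HZ pairs, we need prices that support the allocation exactly. We
obtain them by replacing the logarithm in the Nash objective with a piecewise-linear function. In
this section we assume that $\max_j u_{ij} = 1$ for all $i$. This is without loss of generality,
since we may rescale each utility vector and replace a zero vector by the all-ones vector.

\begin{lemma}\label{lem:lp}
    Let $\epsilon \in (0, 1]$ and weights $w_i \in [1, 2]$ be rational, with equal weights for
    identical agents. In time polynomial in the input size and $1 / \epsilon$, we can find an
    allocation $x$ and a solution $(\alpha, p, q)$ of \eqref{eq:support} such that identical agents
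    get identical bundles and $w_i \leq \alpha_i U_i \leq (1 + \epsilon) w_i$ for all $i$.
\end{lemma}

\begin{proof}
    Let $d_l = (1 + \epsilon)^l / (8 n)$ for $l \geq 0$. Let $f$ be the concave function with
    $f(0) = 0$ that has slope $(1 + \epsilon) / d_0$ below $d_0$ and slope $1 / d_l$ on
    $[d_l, d_{l + 1}]$. Any supergradient $s$ of $f$ at $U \geq 0$ satisfies
    $s U \leq 1 + \epsilon$. Moreover, $s U \geq 1$ if $U \geq d_0$, and $s > 8 n$ if $U < d_0$.

    Maximizing $\sum_i w_i f(U_i)$ over all allocations is a linear program with
    $O(\epsilon^{-1} \log (8n))$ pieces per agent. Take an optimum and average the bundles of
    identical agents, which preserves optimality. An optimal dual solution provides $(\alpha, p, q)$
    that satisfy \eqref{eq:support}, where $\alpha_i / w_i$ is a supergradient of $f$ at $U_i$. Shift
    $p$ and $q$ so that $\min_j p_j = 0$.

    It remains to show that $U_i \geq d_0$. We have $p \cdot x_i + q_i = \alpha_i U_i \leq 4$ for all
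    $i$, and both terms are non-negative. So $\sum_j p_j \leq 4 n$ and $q_i \leq 4$. Applying
    \eqref{eq:support} to a favorite good of $i$ gives $\alpha_i \leq 4 n + 4 \leq 8 n$, which rules
    out $U_i < d_0$.
\end{proof}

The factor 2 in the next theorem is the one proved by \cite{TV24} and \cite{GTV24} for the exact Nash
solution.

\begin{theorem}\label{thm:two}
    A symmetric $(2 + \epsilon)$-HZ pair can be found in time polynomial in the input size and
    $1 / \epsilon$.
\end{theorem}

\begin{proof}
    Apply Lemma~\ref{lem:lp} with all weights equal to 1. Every bundle $x_k$ costs at most
    $\alpha_k U_k \leq 1 + \epsilon$. For any probability vector $y$ with
    $p \cdot y \leq 1 + \epsilon$, we have
    \[
        \alpha_i u_i \cdot y \leq p \cdot y + q_i \leq 1 + \epsilon + \alpha_i U_i
        \leq (2 + \epsilon) \alpha_i U_i. \qedhere
    \]
\end{proof}

Envy can be close to 2 only if the envious agent spends almost nothing and the envied agent spends
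almost 1. This suggests giving extra weight to the agents who spend little. The change may move the
prices a great deal, but if it is small enough, the \emph{old} prices still bound the envy.

\begin{theorem}\label{thm:below_two}
    A symmetric, Pareto-optimal, and $\bigl(2 - \frac{1}{200 \lceil \sqrt{n} \rceil}\bigr)$-EF
    allocation can be found in polynomial time.
\end{theorem}

\begin{proof}
    Let $\zeta = 1 / (100 \lceil \sqrt{n} \rceil)$ and $\epsilon = \zeta / 4$. Apply
    Lemma~\ref{lem:lp} with unit weights to get $x, \alpha, p, q$, and let $b_i = p \cdot x_i$. Apply
    it again with $w_i = 1 + \zeta$ if $b_i \leq 1 / 2$ and $w_i = 1$ otherwise, to get
    $x', \alpha', p', q'$ with utilities $U'_i$. We return $x'$, which is symmetric and
    Pareto-optimal.

    Write $\omega_i = \alpha_i U_i \in [1, 1 + \epsilon]$,
    $\omega'_i = \alpha'_i U'_i \in [1, 1 + 2 \zeta]$, and $r_i = U'_i / U_i$. By \eqref{eq:support},
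    the slack $s_k = p \cdot x'_k + q_k - \alpha_k U'_k$ is non-negative, and
    $\sum_k s_k = \sum_k \alpha_k (U_k - U'_k)$. Since $p'$ supports $x'$, we also have
    $\sum_k \alpha'_k (U'_k - U_k) \geq 0$. Therefore
    \[
        \sum_k s_k \leq \sum_k (\alpha'_k - \alpha_k)(U'_k - U_k)
        = \sum_k \left( \sqrt{\omega'_k} - \sqrt{\omega_k} \right)^2
        - \sum_k \left( \sqrt{\omega'_k / r_k} - \sqrt{\omega_k r_k} \right)^2.
    \]
    The first sum on the right is at most $n \zeta^2 \leq 10^{-4}$. So every $k$ has
    $s_k \leq 10^{-4}$ and $\bigl| \sqrt{\omega'_k / r_k} - \sqrt{\omega_k r_k} \bigr| \leq 0.01$.
    As $\omega_k, \omega'_k \in [1, 1.02]$, the latter implies $r_k \in [0.95, 1.05]$.

    Now consider the envy of $i$ toward $k$. If $b_i \leq 1 / 2 < b_k$, we use the new prices. They
    give $\alpha'_i u_i \cdot x'_k \leq p' \cdot x'_k + q'_i \leq \omega'_k + \omega'_i$, so
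    \[
        \frac{u_i \cdot x'_k}{U'_i} \leq 1 + \frac{\omega'_k}{\omega'_i}
        \leq 1 + \frac{1 + \epsilon}{1 + \zeta} \leq 2 - \frac{\zeta}{2}.
    \]
    Otherwise $b_k - b_i \leq 1 / 2 + \epsilon$, and we use the old prices:
    \[
        \alpha_i u_i \cdot x'_k \leq p \cdot x'_k + q_i
        = s_k + \omega_k (r_k - 1) + (b_k - b_i) + \omega_i < 1.6.
    \]
    Since $\alpha_i U'_i = \omega_i r_i \geq 0.95$, the envy in this case is below $1.7$.
\end{proof}

\section{Conclusion}

Unless $\mathrm{FP} = \mathrm{PPAD}$, no polynomial time mechanism for cardinal-utility matching
markets combines Pareto-optimality with envy bounded by a constant below $\sqrt{2}$. Among symmetric
mechanisms whose fairness is certified by supporting prices, no constant below the factor 2 of Nash
bargaining is attainable. Some questions remain open:
\begin{itemize}
    \item What is the threshold for unrestricted $\rho$-EF+PO? By Theorem~\ref{thm:main}(b), an
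        algorithm with a constant $\rho < 2$ would have to treat identical agents differently, or
        bound envy by means other than the supporting prices.
    \item Is the golden ratio the threshold for symmetric $\rho$-EF+PO?
    \item Does hardness persist if Pareto-optimality is also relaxed by a constant? This includes the
        additive problem posed by \cite{BLXZ26}, which our reduction does not address.
\end{itemize}

\end{document}
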